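\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Steady Oldroyd-B flows through a distorted channel at arbitrary
Weissenberg number}
\author{Claude}
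\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Leray's problem for the stationary Oldroyd-B system without stress
diffusion. For all Weissenberg and Reynolds numbers, and every solvent fraction
above $1/13$, we construct a locally unique strong solution in any channel with
sufficiently gentle walls. The flow joins the Poiseuille flows of the two
outlets, whose widths are arbitrary. The main step is to show that the
linearization at Poiseuille flow is invertible for all these parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

The steady motion of an Oldroyd-B fluid is governed by
\begin{equation}\label{OB}
\begin{aligned}
R\,\bu\cdot\nabla\bu+\nabla p&=\beta\Delta\bu+(1-\beta)\nabla\cdot\tau,\\
\tau+W\big(\bu\cdot\nabla\tau-\nabla\bu\,\tau-\tau\,\nabla\bu^{T}\big)
&=\nabla\bu+\nabla\bu^{T},\\
\nabla\cdot\bu&=0 .
\end{aligned}
\end{equation}
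Here $\bu$ is the velocity, $(\nabla\bu)_{ij}=\partial_ju_i$, $p$ is the
pressure, and the symmetric matrix $\tau$ is the polymer stress. The parameters
are the Reynolds number $R\ge0$, the Weissenberg number $W>0$ and the solvent
fraction $\beta\in(0,1)$. We pose \eqref{OB} in the plane channel
\[
\Omega=\{(X,Y):\ X\in\RR,\ |Y-m(X)|<h(X)\},
\]
with centerline $m$ and half-width $h$.

In a straight channel of half-width $\lambda$, the system has the Poiseuille
solution
\begin{equation}\label{Pois}
\bu=\Big(\frac{U(y)}{\lambda},0\Big),\qquad
\tau=\tau_\lambda(y):=
\begin{pmatrix}2WU'^2/\lambda^4&U'/\lambda^2\\ U'/\lambda^2&0\end{pmatrix},
\qquad U(y)=1-y^2,
\end{equation}
where $y=(Y-m)/\lambda$. Leray's problem asks for a steady flow through a
distorted channel that tends to Poiseuille flow in both outlets.

\emph{Our concern is the case in which neither $W$ nor $R$ is small.} For a
given fluid both numbers are proportional to the flux, so this is the case of
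large flux. The classical existence theory for \eqref{OB} splits the system into
a Stokes problem and a transport equation and iterates between the two. This
requires small data. The lack of a theory at large $W$ is a long-standing
difficulty of the subject; see the survey \cite{RT}. Near a shear flow the normal
stress is of size $W$, and its perturbation enters the momentum equation at the
same differential order as the viscosity. Nor can one appeal to stability,
because the flow \eqref{Pois} has both inertial and elastic instabilities
\cite{KCGSS}. \emph{We show that steady flows nevertheless exist, and are
locally unique, for all $W$ and $R$.}

We look for solutions close to the local Poiseuille flow. Let
$\Psi(y)=\int_{-1}^yU$, and set
\begin{equation}\label{app}
\psi_a=\Psi\Big(\frac{Y-m(X)}{h(X)}\Big),\qquad
\bu_a=(\partial_Y\psi_a,-\partial_X\psi_a),\qquad
\tau_a=\tau_{h(X)}\Big(\frac{Y-m(X)}{h(X)}\Big).
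\end{equation}

\subsection{Boundary conditions}

The fluid adheres to the walls, and the flux is normalized to be that of
\eqref{Pois}:
\begin{equation}\label{bc}
\bu=0\ \text{ on }\partial\Omega,\qquad
\int_{m-h}^{m+h}u_1\,dY=\frac43 .
\end{equation}
The walls are characteristic for the stress equation, so no boundary value of
$\tau$ is prescribed. At infinity we require $\bu-\bu_a\in H^3(\Omega)$ and
$\tau-\tau_a\in H^2(\Omega)$. The geometry is measured by two numbers $M$ and
$\eps$:
\begin{equation}\label{geom}
M^{-1}\le h\le M,\qquad \eps:=\|h'\|_{H^3(\RR)}+\|m'\|_{H^3(\RR)} .
\end{equation}
Both small bumps and large gradual changes of the walls have small $\eps$.

\subsection{Main result and discussions}

\begin{theorem}\label{main}
Let $R\ge0$, $W>0$, $\frac1{13}<\beta<1$ and $M\ge1$ be arbitrary. There are
positive constants $\eps_0,\delta_0,C_0$, depending only on these numbers, with
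the following property. If \eqref{geom} holds with $\eps\le\eps_0$, then
\eqref{OB}, \eqref{bc} has a solution $(\bu,\tau,p)$ such that
\begin{equation}\label{mainest}
\|\bu-\bu_a\|_{H^3(\Omega)}+\|\tau-\tau_a\|_{H^2(\Omega)}\le C_0\eps .
\end{equation}
Up to a constant in $p$, it is the only solution for which the left side of
\eqref{mainest} is at most $\delta_0$. Moreover, $u_1>0$ in $\Omega$, and the
conformation tensor $I+W\tau$ is positive definite.
\end{theorem}

In particular, Leray's problem is solvable in gradual contractions and
expansions of any ratio.

\begin{corollary}\label{leray}
Let $R,W,\beta$ be as in Theorem \ref{main}. Let $h_0>0$ and $m_0$ be smooth
functions on $\RR$ that are constant near $+\infty$ and near $-\infty$, and put
$h(X)=h_0(\mu X)$, $m(X)=m_0(\mu X)$. For all small $\mu>0$, the problem
\eqref{OB}, \eqref{bc} has a solution for which $\bu$, $\nabla\bu$ and $\tau$
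converge uniformly, as $X\to\pm\infty$, to their Poiseuille values in the
respective outlets. The left side of \eqref{mainest} is $O(\mu^{1/2})$.
\end{corollary}

\begin{remark}
\emph{The condition on $\beta$ admits the values $1/9$ and $0.59$ that are
standard in numerical benchmarks. It is used only in Lemma \ref{lem-pos}, to
control a term proportional to $U''$. For plane Couette flow that term is
absent, and the linear result (Proposition \ref{prop-lin}) holds for every
$\beta\in(0,1)$. We do not settle the case $\beta\le1/13$ for Poiseuille flow.
We also do not treat abrupt distortions: $\eps_0$ depends on $W$ and $R$, and
the uniqueness is local.}
\end{remark}

We now describe the proof. The central point is that Poiseuille flow has no
stationary mode. Consider a perturbation $e^{ikx}\phi(y)$ of the stream
function. We test the linearized vorticity equation with the quotient
$q=\phi/U$. The inertial term then contributes a purely imaginary number,
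whatever the value of $R$. The polymer stress is a cubic polynomial in
\[
z=\frac1{1+ikWU(y)},
\]
with coefficients that grow with $W$ and have no sign. The new observation is
that, in the real part, these large terms either cancel or combine into
derivatives of the single weight $w=U|z|^2$. The polymer contribution equals
\begin{equation}\label{key-intro}
\int w\big(|q''|^2+k^4|q|^2\big)
+k^2\int\big(2w|q'|^2-w''|q|^2\big)
-2U''\int\re(z^2)\,|q'|^2
\end{equation}
plus a nonnegative boundary term. A second quotient, $q=Q/|z|$, shows that the
middle integral is nonnegative. In the last integral $\re z^2\ge-1/8$ for all
$k$ and $W$, so a fixed amount of solvent absorbs it.

The second ingredient deals with the loss of a derivative in
$\bu\cdot\nabla\tau$. Since the coupling between stress and velocity is not
small, the usual splitting is unavailable. We take the streamlines as coordinate
lines, in the manner of von Mises. The transport operator then has a fixed
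direction, and \eqref{OB} becomes a smooth equation between fixed Banach spaces.
The unknown displacement of the streamlines is again the quotient $\phi/U$.
Finally, we invert the linearization in a channel of varying width by freezing
the coefficients.

For Newtonian fluids, Leray's problem at small flux was solved by Amick
\cite{Amick} and by Ladyzhenskaya and Solonnikov \cite{LS}. The closest work to
ours is that of Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS}.
Extending an argument of McLeod \cite[Chapter 10]{HM}, they prove that the
Newtonian linearization at a Couette--Poiseuille flow without reversal is
invertible for every flux. The multiplier $\phi/U$ and the case $W=0$ of
\eqref{key-intro} are theirs. Division by the base velocity is also the basis of
the positivity estimate of Guo and Nguyen \cite{GN} and of the quotient estimate
of Guo and Iyer \cite{GI} for steady boundary layers. Identity \eqref{inertia}
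below is the one used in \cite{GN}.

For viscoelastic fluids, slow steady flows were constructed by Renardy
\cite{Renardy} and by Guillop\'e and Saut \cite{GS}. Channels and pipes were
treated by Fontelos and Friedman \cite{FF} and by Pileckas, Sequeira and Videman
\cite{PSV}, and plane exterior domains by Novotn\'y and Pokorn\'y \cite{NP}.
These are results for small data. Formal lubrication expansions in slowly
varying channels are derived in \cite{BS}, and the linear response of
\eqref{Pois} to a wavy wall is studied in \cite{PZ}. We know of no earlier proof
that this linear problem is uniquely solvable for all $W$ and $R$, and of no
earlier solution of Leray's problem for \eqref{OB} in that range.

\medskip
\textbf{Notation.} We write $\Sigma=\RR\times(-1,1)$. Sobolev spaces are taken
over $\Sigma$ unless the context is one-dimensional. For functions of $y$ alone,
$\|\cdot\|$ is the norm of $L^2(-1,1)$, integrals are over $(-1,1)$, and
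$[f]=f(1)-f(-1)$. We set $\curl f=\partial_Yf_1-\partial_Xf_2$. The constants in
$\lesssim$ may depend on $R,W,\beta,M$ and the profile $U$, but not on $\eps$ or
on the wave number $k$.

\section{Approximate solutions and streamline coordinates}\label{sec-coord}

In this section we rewrite the problem as an equation on $\Sigma$ and estimate
the error of \eqref{app}. We assume \eqref{geom} with $\eps\le1$.

\subsection{Function spaces}

If $g\in H^j$, $1\le j\le4$, vanishes at $y=\pm1$, then
\begin{equation}\label{hardy}
\|g/U\|_{H^{j-1}}\lesssim\|g\|_{H^j}.
\end{equation}
Indeed, near $y=-1$ the function $g/U$ is a smooth multiple of
$\int_0^1g_y(x,-1+t(y+1))\,dt$, to which Minkowski's inequality applies. The
other wall is treated in the same way.

We shall use the spaces
\begin{align*}
\cA&=\{f\in H^2:\ Uf\in H^3\},\\
\cX&=\{V=(\phi,\sigma):\ \phi\in H^4\cap H^2_0,\quad
\sigma\in H^2,\quad U\sigma_x\in H^2\},\\
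\cZ&=L^2\times H^2,
\end{align*}
with their natural Hilbert norms. The second components in $\cX$ and $\cZ$ are
symmetric matrices. The space $\cA$ is an algebra, because $H^2$ is one and
\[
\nabla(Ufg)=g\nabla(Uf)+f\nabla(Ug)-fg\nabla U .
\]
For $V\in\cX$ we always write $q=\phi/U$. Then $q=0$ at $y=\pm1$. By
\eqref{hardy} and $U\nabla q=\nabla\phi-q\nabla U$,
\begin{equation}\label{qA}
\|q\|_{H^3}+\|\nabla q\|_{\cA}\lesssim\|\phi\|_{H^4}.
\end{equation}

\subsection{The equations on the strip}

For small $V\in\cX$ we have $|\nabla q|\le1/2$, and hence
\begin{equation}\label{chi}
\chi(x,y)=\big(x,\ m(x)+h(x)(y-q(x,y))\big)
\end{equation}
is a $C^1$ diffeomorphism from $\overline\Sigma$ onto $\overline\Omega$. We
define a stream function and a stress on $\Omega$ by
\begin{equation}\label{ansatz}
\psi\circ\chi=\Psi(y),\qquad \tau\circ\chi=\tau_{h(x)}(y)+\sigma(x,y),
\end{equation}
and put $\bu=(\psi_Y,-\psi_X)$. With
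\[
a_1=\frac{q_y}{h(1-q_y)},\qquad a_2=\frac{m'+h'(y-q)-hq_x}{h(1-q_y)},
\]
the chain rule gives, in the variables $(x,y)$,
\begin{equation}\label{chain}
\begin{gathered}
\partial_X=\partial_x-a_2\partial_y,\qquad
\partial_Y=(h^{-1}+a_1)\partial_y,\\
\bu=U\,(h^{-1}+a_1,\ a_2),\qquad
\bu\cdot\nabla=(h^{-1}+a_1)\,U\partial_x .
\end{gathered}
\end{equation}
The conditions $\nabla\cdot\bu=0$ and \eqref{bc} hold automatically. Since
$\Omega$ is simply connected, the rest of \eqref{OB} is equivalent to
$\cF(V)=0$, where
\begin{equation}\label{F}
\begin{aligned}
\cF_1(V)&=\curl\big(\beta\Delta\bu+(1-\beta)\nabla\cdot\tau
-R\,\bu\cdot\nabla\bu\big),\\
\cF_2(V)&=\tau+W\big(\bu\cdot\nabla\tau-\nabla\bu\,\tau-\tau\,\nabla\bu^T\big)
-\nabla\bu-\nabla\bu^T,
\end{aligned}
\end{equation}
are computed on $\Sigma$ by means of \eqref{chain}. The value $V=0$ corresponds
to \eqref{app}.

Let $\cL_\lambda$ be the linearization of $\cF$ at $V=0$ in the straight channel
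$h\equiv\lambda$, $m\equiv0$. It is a differential expression in $(q,\sigma)$
whose coefficients are polynomials in $y$, $\lambda$ and $1/\lambda$. We write
$\cL_h$ for the operator obtained by putting $\lambda=h(x)$ in these
coefficients.

\begin{proposition}\label{prop-F}
There is $r_0>0$, independent of $\eps$, such that $\cF$ is a $C^2$ map from
$\{\|V\|_{\cX}<r_0\}$ into $\cZ$, and
\[
\|\cF(0)\|_{\cZ}\lesssim\eps,\qquad
\|D\cF(0)-\cL_h\|_{\cX\to\cZ}\lesssim\eps,\qquad
\|D^2\cF(V)\|\lesssim1 .
\]
\end{proposition}

\begin{proof}
Call a polynomial in $y$, $h(x)$ and $1/h(x)$ a \emph{profile}. Since
$h\in W^{3,\infty}(\RR)$, a profile is a bounded multiplier on $\cA$ and on
$H^j$ for $j\le3$. Its $x$-derivative is $O(\eps)$ in $H^3$. By \eqref{qA} and
the Neumann series for $(1-q_y)^{-1}$, the functions $a_1,a_2\in\cA$ depend
smoothly on $V$ in a fixed ball, with uniformly bounded derivatives.

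Thus $\bu$ is a profile plus an element of $H^3$, and $\tau$ is a profile plus
an element of $H^2$. Multiplication by an $H^2$ function is bounded on $L^2$,
$H^1$ and $H^2$. Therefore $\partial_X$ and $\partial_Y$ send a profile plus an
element of $H^j$ to a profile plus an element of $H^{j-1}$, for $j=1,2,3$. This
covers every term of \eqref{F} except
\[
\bu\cdot\nabla\tau=(h^{-1}+a_1)(U\sigma_x+U\partial_x\tau_h),
\]
which lies in $H^2$ by the definition of $\cX$.

It follows that $\cF(V)$ is a profile plus an element of $\cZ$, and that the
latter is built from $a_1,a_2,\sigma,h'$ by bounded multilinear operations. The
profile is what remains when these four quantities are deleted. At each $x$ it
is the residual of the exact solution \eqref{Pois} with $\lambda=h(x)$, so it
vanishes. This proves that $\cF$ maps into $\cZ$, and gives the bound on
$D^2\cF$.

At $V=0$ we have $a_1=0$ and $\|a_2\|_{\cA}\lesssim\eps$, whence
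$\|\cF(0)\|_{\cZ}\lesssim\eps$. The first variations of $a_1$ and $a_2$ at $V=0$
are $q_y/h$ and $-q_x+O(\eps\|V\|_{\cX})$, in the norm of $\cA$. In $D\cF(0)V$,
move each profile to the left of the derivatives acting on $V$. By the same
product estimates, every term containing a derivative of $h$ or $m$ is
$O(\eps\|V\|_{\cX})$ in $\cZ$. The remaining terms make up $\cL_hV$.
\end{proof}

\section{Linear estimates in a straight channel}\label{sec-lin}

In this section only, we allow any Couette--Poiseuille profile
\begin{equation}\label{CP}
U(y)=(1+y)\big(a+b(1-y)\big),\qquad a,b\ge0,\quad a+b>0 .
\end{equation}
Note that $U''=-2b$ and $U\ge(\frac a2+b)(1-y^2)$. The space $\cX$ is defined
with this $U$, and \eqref{hardy} still holds. Put $S=WU'$.

Linearize \eqref{OB} at $\bu=(U,0)$, $\tau=\tau_1$. Let $(\phi_y,-\phi_x)$ and
$\theta$ be the perturbations of the velocity and the stress. The resulting
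operator $\cE=(\cE_1,\cE_2)$ is
\begin{equation}\label{E}
\begin{aligned}
\cE_1&=\beta\Delta^2\phi+(1-\beta)\big\{(\partial_y^2-\partial_x^2)\theta_{12}
+\partial_x\partial_y(\theta_{11}-\theta_{22})\big\}
-R\,(U\Delta\phi_x-U''\phi_x),\\
\cE_2&=\cT\theta-\cB\phi,
\end{aligned}
\end{equation}
where, with $\Lambda=1+WU\partial_x$,
\begin{equation}\label{TB}
\begin{aligned}
(\cT\theta)_{22}&=\Lambda\theta_{22},
&(\cB\phi)_{22}&=-2S\phi_{xx}-2\phi_{xy},\\
(\cT\theta)_{12}&=\Lambda\theta_{12}-S\theta_{22},
&(\cB\phi)_{12}&=\phi_{yy}-(1+2S^2)\phi_{xx}+S'\phi_x,\\
(\cT\theta)_{11}&=\Lambda\theta_{11}-2S\theta_{12},\qquad
&(\cB\phi)_{11}&=2S\phi_{yy}+2(1+2S^2)\phi_{xy}+4SS'\phi_x .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop-lin}
Let $R\ge0$, $W>0$ and $0<\beta<1$. Assume that $b=0$ or that $\beta>1/13$. Then
$\cE:\cX\to\cZ$ is an isomorphism. In addition, for no real $k$ does
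$\cE(\phi,\theta)=0$ have a nonzero solution proportional to $e^{ikx}$ with
$\phi=\phi_y=0$ at $y=\pm1$.
\end{proposition}

The proof is by Fourier transform in $x$. We first eliminate the stress, then
derive a weighted positivity estimate, and finally remove the weight by an
energy estimate.

\subsection{The polymer stress}

Fix $k\in\RR$ and replace $\partial_x$ by $ik$. Then $\Lambda^{-1}$ is
multiplication by $z=(1+ikWU)^{-1}$, which satisfies
\begin{equation}\label{z}
ikWUz=1-z,\qquad z'=-ikWU'z^2,\qquad (Uz)'=U'z^2,\qquad \re z=|z|^2 .
\end{equation}
Let $\phi\in H^4\cap H^2_0(-1,1)$, and let $\theta$ be the solution of the
triangular system $\cT\theta=\cB\phi$. Inserting $\theta$ in $\cE_1$ defines the
ordinary differential operator
\begin{equation}\label{Lk}
\begin{aligned}
L_k\phi={}&\beta(\partial_y^2-k^2)^2\phi
+(1-\beta)\big\{\theta_{12}''+k^2\theta_{12}+ik(\theta_{11}-\theta_{22})'\big\}\\
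&-ikR\big\{U(\phi''-k^2\phi)-U''\phi\big\}.
\end{aligned}
\end{equation}
Its leading coefficient is $\beta+(1-\beta)z$, whose real part is at least
$\beta$.

The quotient $q=\phi/U$ lies in $H^3(-1,1)$ and vanishes at $\pm1$. At each
endpoint, either $U=0$ and $z=1$, or $U>0$ and $q'=0$. In particular,
\begin{equation}\label{bdry}
-\big[U'|q'|^2\big]\ge0 .
\end{equation}

\begin{lemma}\label{lem-stress}
With $A=q''+k^2q$, one has
\begin{align*}
\theta_{22}&=-2ik\,(Uzq'+U'q),\\
\theta_{12}&=UzA+2U'z^2q'+(U''-2ikWU'^2)q,\\
\theta_{11}-\theta_{22}&=2WUU'z(1+z)q''+4\big\{ikUz+WU'^2(1+z^3)\big\}q'\\
&\qquad+\big\{4WU'U''+2ikU'(1+z^2)\big\}q .
\end{align*}
\end{lemma}

\begin{proof}
Substitute $\phi=Uq$ in \eqref{TB}. The first line gives
\[
z^{-1}\theta_{22}=-2ikUq'-2ikU'(1+ikWU)q .
\]
By \eqref{z}, $S\theta_{22}=-2U'(1-z)q'-2ikWU'^2q$. The second line of
\eqref{TB} therefore becomes
\[
z^{-1}\theta_{12}=UA+2U'zq'+(U''-2ikWU'^2)(1+ikWU)q .
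\]
The third line then gives
\[
z^{-1}\theta_{11}=2SU(1+z)q''+\big\{2ikU+4SU'(z^{-1}+z^2)\big\}q'
+\big\{4SU''z^{-1}+2ikU'z\big\}q .
\]
Multiplying these three identities by $z$ yields the lemma.
\end{proof}

\subsection{Positivity estimates}

Denote the contribution of the polymer by
\[
\cQ_W(q)=\re\int\big\{\theta_{12}''+k^2\theta_{12}
+ik(\theta_{11}-\theta_{22})'\big\}\,\bar q .
\]
Lemma \ref{lem-stress} and the next lemma remain valid for $W=0$. In that case
$\theta$ is the Newtonian stress, and
$\cQ_0(q)=\re\int\bar q\,(\partial_y^2-k^2)^2\phi$.

\begin{lemma}\label{lem-id}
Let $w=U|z|^2$ and $Q=|z|q$. Then
\begin{equation}\label{identity}
\begin{aligned}
\cQ_W(q)={}&\int w\big(|q''|^2+k^4|q|^2\big)
+k^2\int\big(2w|q'|^2-w''|q|^2\big)\\
&-2U''\int\re(z^2)|q'|^2-\big[U'|q'|^2\big],
\end{aligned}
\end{equation}
and
\begin{equation}\label{ground}
\int\big(2w|q'|^2-w''|q|^2\big)
=\int2U|Q'|^2+\int\big(2k^2W^2UU'^2|z|^4-U''\big)|Q|^2\ \ge0 .
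\end{equation}
\end{lemma}

\begin{proof}
Since $w=\re(Uz)$, the relations \eqref{z} give
\begin{equation}\label{w}
w'=U'\re z^2,\qquad w''=U''\re z^2+2kWU'^2\im z^3 .
\end{equation}
At both endpoints, $\theta_{12}\bar q'=2U'|q'|^2$ and $w'|q'|^2=U'|q'|^2$.
Integration by parts thus yields
\[
\cQ_W(q)=\re\int\big\{\theta_{12}\bar A-ik(\theta_{11}-\theta_{22})\bar q'\big\}
-2\big[U'|q'|^2\big].
\]
We insert Lemma \ref{lem-stress}. By \eqref{z}, the coefficient of $q''$ in
$-ik(\theta_{11}-\theta_{22})$ is $2U'(z^2-1)$. Set $E=|q'|^2+k^2|q|^2$, so that
$E'=q'\bar A+A\bar q'$. The three terms containing $U'z^2$ add up to
$2U'z^2E'$. Hence the real part of the integrand equals
\begin{align*}
&w|A|^2+4k^2w|q'|^2+2w'E'+4kWU'^2\im(z^3)\,|q'|^2\\
&\quad+\re\big(U''q\bar A-2U'q''\bar q'+2k^2U'q\bar q'\big)\\
&\quad+2kWU'^2\im(q\bar q'')+4kWU'U''\im(q\bar q') .
\end{align*}
The third line is the derivative of $2kWU'^2\im(q\bar q')$, so its integral is
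zero. Because $U''$ is constant, the second line is the derivative of
\[
U''\re(q\bar q')-U'|q'|^2+k^2U'|q|^2,
\]
so its integral is $-[U'|q'|^2]$. In the first line we use
\[
\int2w'E'=2\big[U'|q'|^2\big]-2\int w''E .
\]
By \eqref{w}, the terms with $\im(z^3)|q'|^2$ now cancel, and we are left with
\[
\cQ_W(q)=\int\Big\{w|A|^2+4k^2w|q'|^2-2k^2w''|q|^2
-2U''\re(z^2)|q'|^2\Big\}-\big[U'|q'|^2\big].
\]
Since $2\re(q''\bar q)=(|q|^2)''-2|q'|^2$, we also have
\[
\int w|A|^2=\int w\big(|q''|^2+k^4|q|^2\big)
+k^2\int\big(w''|q|^2-2w|q'|^2\big).
\]
This proves \eqref{identity}.

For \eqref{ground}, put $t=kWU$ and $f=|z|^{-1}=(1+t^2)^{1/2}$. Then $q=fQ$ and
$wf^2=U$, and an integration by parts gives
\[
\int\big(2w|q'|^2-w''|q|^2\big)
=\int2U|Q'|^2-\int\big\{f(2wf')'+f^2w''\big\}|Q|^2 .
\]
Expanding $U''=(wf^2)''$, we see that the expression in braces equals
$U''-2(w'ff'+wf'^2)$. Finally,
\[
w'ff'=k^2W^2UU'^2(1-t^2)|z|^4,\qquad wf'^2=k^2W^2UU'^2t^2|z|^4 .
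\]
Their sum is $k^2W^2UU'^2|z|^4$, and \eqref{ground} follows.
\end{proof}

\begin{lemma}\label{lem-pos}
Under the assumptions of Proposition \ref{prop-lin},
\begin{equation}\label{pos}
\re\int\bar q\,L_k\phi\ \ge\ c\int U\big(|q''|^2+2k^2|q'|^2+k^4|q|^2\big),
\end{equation}
where $c=\beta$ if $b=0$, and $c=\min\{\beta,(13\beta-1)/4\}$ if $b>0$.
\end{lemma}

\begin{proof}
We have $U\phi''-U''\phi=(U^2q')'$, and therefore
\begin{equation}\label{inertia}
\int\big\{U(\phi''-k^2\phi)-U''\phi\big\}\bar q
=-\int U^2\big(|q'|^2+k^2|q|^2\big).
\end{equation}
This number is real. Hence the left side of \eqref{pos} equals
$\beta\cQ_0(q)+(1-\beta)\cQ_W(q)$.

Let $N$ denote the integral on the right of \eqref{pos}. We use Lemma
\ref{lem-id}, \eqref{bdry} and
\[
\re z^2=\frac{1-t^2}{(1+t^2)^2}\ge-\frac18 .
\]
They give $\cQ_0(q)\ge N+4b\|q'\|^2$ and $\cQ_W(q)\ge-\frac b2\|q'\|^2$, so that
\[
\re\int\bar q\,L_k\phi\ge\beta N+\frac b2(9\beta-1)\|q'\|^2 .
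\]
This is enough if $b=0$ or $\beta\ge1/9$. Otherwise, note that $q'$ has mean
zero. The first nonzero eigenvalue of the Legendre operator is $2$, and so
\[
N\ge b\int(1-y^2)|q''|^2\ge2b\|q'\|^2 .
\]
We obtain the lower bound
$\big(\beta+\frac{9\beta-1}4\big)N=\frac{13\beta-1}4N$.
\end{proof}

\subsection{Energy estimates}

The weight in \eqref{pos} degenerates at the walls. To recover full regularity
we use the norms
\[
\|f\|_{j,k}=\sum_{i\le j}\langle k\rangle^{j-i}\|f^{(i)}\|,\qquad
\langle k\rangle=(1+k^2)^{1/2}.
\]

\begin{lemma}\label{lem-EE}
For every $k\in\RR$, the operator $L_k:H^4\cap H^2_0(-1,1)\to L^2(-1,1)$ is an
isomorphism, and $\|\phi\|_{4,k}\lesssim\|L_k\phi\|$.
\end{lemma}

\begin{proof}
After division by its leading coefficient, $L_k$ is a compact perturbation of
$\partial_y^4$, so it is Fredholm of index zero. If $L_k\phi=0$, then $q''=0$ by
\eqref{pos}, and hence $q=0$. Thus $L_k$ is invertible. It depends continuously
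on $k$, which gives the estimate for $|k|\le1$.

Let $|k|\ge1$, $g=L_k\phi$ and $I=\int U(|q'|^2+k^2|q|^2)$. Integrating the
derivative of $y(1-y^2)|q|^2$, we find
\[
2\|q\|^2=\int(1-y^2)\big\{3|q|^2+2y\re(q'\bar q)\big\}\lesssim|k|^{-1}I .
\]
By \eqref{pos}, $k^2I\lesssim\|g\|\,\|q\|$. Consequently,
\[
I^{1/2}\lesssim|k|^{-5/2}\|g\|,\qquad \|q\|\lesssim|k|^{-3}\|g\| .
\]
Since $U|z|\le(|k|W)^{-1}$ and $|z|\le1$, we have $|Uz|^2\lesssim U/|k|$. From
$\phi=Uq$ and $\phi'=Uq'+U'q$ we deduce
\begin{equation}\label{zphi}
|k|\,\|z\phi'\|+k^2\|z\phi\|+|k|\,\|\phi\|
\lesssim|k|^{1/2}I^{1/2}+|k|\,\|q\|\lesssim k^{-2}\|g\| .
\end{equation}

Next we test $L_k\phi=g$ with $\bar\phi$. The solvent term is comparable to
$\|\phi\|_{2,k}^2$, and the inertial term is
$O(|k|\,\|\phi\|\,\|\phi\|_{2,k})$. The polymer term is $1-\beta$ times
\[
\int\theta_{12}(\bar\phi''+k^2\bar\phi)-ik(\theta_{11}-\theta_{22})\bar\phi' .
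\]
Solving \eqref{TB} line by line, we obtain the pointwise bounds
\[
|\theta|\lesssim|z|\big(|\phi''|+|k||\phi'|+k^2|\phi|\big),\qquad
|\theta_{12}-z\phi''|\lesssim|z|\big(|k||\phi'|+k^2|\phi|\big).
\]
As $\re z\ge0$, the real part of the polymer term is at least
\[
-C\big(|k|\,\|z\phi'\|+k^2\|z\phi\|\big)\|\phi\|_{2,k}.
\]
Together with \eqref{zphi} and $\|\phi\|\le k^{-2}\|\phi\|_{2,k}$, this shows
that $\|\phi\|_{2,k}\lesssim k^{-2}\|g\|$.

Finally, \eqref{z} implies $|\partial_y^jz|\lesssim|k|^j$ for $j\le2$. The
equation $L_k\phi=g$ therefore gives
\[
\|\phi''''\|\lesssim\|g\|+|k|\,\|\phi'''\|+k^2\|\phi\|_{2,k}.
\]
We conclude with the interpolation inequality
$|k|\,\|\phi'''\|\le\eta\|\phi''''\|+C_\eta k^2\|\phi''\|$, taking $\eta$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop-lin}}

Multiplication by $z$ is bounded in the norm $\|\cdot\|_{2,k}$, uniformly in
$k$. By Plancherel's theorem, $\Lambda^{-1}$ is bounded on $H^2$. So is
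$WU\partial_x\Lambda^{-1}=I-\Lambda^{-1}$. Being triangular, $\cT$ is then an
isomorphism from $\{\theta\in H^2:U\theta_x\in H^2\}$ onto $H^2$.

For $(g,G)\in\cZ$, the equation $\cE(\phi,\theta)=(g,G)$ is equivalent to
\[
\theta=\cT^{-1}(\cB\phi+G),\qquad
\cE_1(\phi,\cT^{-1}\cB\phi)=g-\cE_1(0,\cT^{-1}G).
\]
The last right side lies in $L^2$, and the Fourier transform of the last left
side is $L_k\hat\phi$. By Lemma \ref{lem-EE} and Plancherel's theorem, there is
a unique solution $\phi\in H^4\cap H^2_0$. Moreover,
$\|(\phi,\theta)\|_{\cX}\lesssim\|(g,G)\|_{\cZ}$. The statement on single modes
is the injectivity of $L_k$. \qed

\section{Linear estimates in a distorted channel}

We return to $U=1-y^2$ and assume $\beta>1/13$.

\begin{proposition}\label{prop-var}
If $\eps$ is small enough, then $\cL_h:\cX\to\cZ$ is an isomorphism and
$\|\cL_h^{-1}\|\lesssim1$.
\end{proposition}

\begin{proof}
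We begin with $h\equiv1$. To first order in $V$, \eqref{chi} gives $y=Y+q$. By
\eqref{ansatz}, the perturbations of $\psi$ and $\tau$ at a fixed point $(X,Y)$
are therefore $Uq=\phi$ and $\sigma+q\,\partial_y\tau_1$. Since \eqref{Pois} is
an exact solution, the chain rule yields
\[
\cL_1(\phi,\sigma)=\cE(\phi,\ \sigma+q\,\partial_y\tau_1).
\]
The map $(\phi,\sigma)\mapsto(\phi,\sigma+q\,\partial_y\tau_1)$ is an
automorphism of $\cX$, because $q\in H^3$. Hence $\cL_1$ is invertible by
Proposition \ref{prop-lin}.

For $h\equiv\lambda$, divide lengths by $\lambda$, and multiply $\bu$ by
$\lambda$ and $\tau$ by $\lambda^2$. This gives the case $h\equiv1$, with the
same $R$ and $\beta$ and with $W$ replaced by $W/\lambda^2$. Thus every
$\cL_\lambda$ is invertible. By continuity in $\lambda$, the inverses are
uniformly bounded for $M^{-1}\le\lambda\le M$.

Now let $h$ be general. Choose $\zeta\in C_c^\infty(-1,1)$ with
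$\sum_{n\in\mathbb Z}\zeta(\cdot-n)^2=1$. For $\ell\ge1$, put
$\zeta_n(x)=\zeta(x/\ell-n)$ and $h_n=h(n\ell)$, and define
\[
\cG=\sum_n\zeta_n\,\cL_{h_n}^{-1}\,\zeta_n .
\]
The norms of $\cX$ and $\cZ$ are local Hilbert norms, and the supports of the
$\zeta_n$ have bounded overlap. Hence $\|\cG\|\lesssim1$, uniformly in $\ell$.
We have
\[
\cL_h\cG-I=\sum_nE_n\cL_{h_n}^{-1}\zeta_n,\qquad
\cG\cL_h-I=\sum_n\zeta_n\cL_{h_n}^{-1}\tilde E_n,
\]
where $E_n=\cL_h\zeta_n-\zeta_n\cL_{h_n}$ and
$\tilde E_n=\zeta_n\cL_h-\cL_{h_n}\zeta_n$. These are differential operators
supported in $\operatorname{supp}\zeta_n$. On that set
$|h-h_n|\le\eps\sqrt\ell$ and $|h'|+|h''|\lesssim\eps$. Commuting $\zeta_n$
through $\cL_{h_n}$ replaces some $x$-derivatives of the unknown by derivatives
of $\zeta_n$, which are $O(1/\ell)$. Therefore
\[
\|E_n\|_{\cX\to\cZ}+\|\tilde E_n\|_{\cX\to\cZ}
\lesssim\ell^{-1}+\eps\sqrt\ell .
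\]
By locality and bounded overlap, $\cL_h\cG-I$ and $\cG\cL_h-I$ obey the same
bound. We take $\ell$ large and then $\eps$ small, so that both norms are at
most $1/2$. The Neumann series then gives a right and a left inverse of $\cL_h$,
with uniformly bounded norms.
\end{proof}

\section{Proof of the main theorem}

We first record how Sobolev norms behave under \eqref{chi}. Write
$\chi=\Theta\circ\Gamma_q$, where
\[
\Theta(x,s)=(x,\ m(x)+h(x)s),\qquad \Gamma_q(x,y)=(x,\ y-q(x,y)).
\]
By \eqref{geom}, composition with $\Theta^{\pm1}$ is bounded on $H^j$ for
$j\le4$. Suppose that $q$ is small in $H^3$ and vanishes on $\partial\Sigma$.
Then composition with $\Gamma_q^{\pm1}$ is bounded on $H^j$ for $j\le3$, and
$\Gamma_q^{-1}=\Gamma_{\tilde q}$ with
$\|\tilde q\|_{H^3}\lesssim\|q\|_{H^3}$. These facts follow from the chain rule
and the embedding $H^2\subset L^\infty\cap W^{1,4}$.

\medskip
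\emph{Existence.} The equation $\cF(V)=0$ is equivalent to
\[
V=-\cL_h^{-1}\big(\cF(V)-\cL_hV\big).
\]
By Propositions \ref{prop-F} and \ref{prop-var}, the right side is $O(\eps)$ at
$V=0$, and its derivative is $O(\eps+\|V\|_{\cX})$. Hence there is $r_1>0$ such
that, for all small $\eps$, it is a contraction of the ball
$\{\|V\|_{\cX}\le r_1\}$. So $\cF$ has exactly one zero $V$ in this ball, and
$\|V\|_{\cX}\lesssim\eps$.

Define $\bu$ and $\tau$ by \eqref{ansatz}. The equation $\cF_1=0$ provides the
pressure, so \eqref{OB} and \eqref{bc} hold. With $s=y-q$, we have
\begin{align*}
(\bu-\bu_a)\circ\chi&=U(y)(h^{-1}+a_1,\ a_2)-h^{-1}U(s)\,(1,\ m'+h's),\\
(\tau-\tau_a)\circ\chi&=\sigma+\tau_h(y)-\tau_h(s).
\end{align*}
As $U$ and $\tau_h$ are polynomials in $y$, these functions are $O(\eps)$ in
$H^3$ and in $H^2$, respectively. This proves \eqref{mainest}.

By \eqref{chain}, $u_1=U/(h(1-q_y))>0$ in $\Omega$. The matrices $I+W\tau_h$ are
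uniformly positive definite, since they are bounded and have positive trace and
determinant $1+W^2U'^2/h^4$. As $\sigma$ is small in $L^\infty$, the matrix
$I+W\tau$ is positive definite too.

\medskip
\emph{Uniqueness.} Let $(\bu,\tau)$ be any solution for which the left side of
\eqref{mainest} is at most $\delta$, with $\delta$ small. We show that it has
the form \eqref{ansatz} with $\|V\|_{\cX}\le r_1$.

Let $\psi$ be its stream function, normalized to vanish on the lower wall. By
\eqref{bc}, the function $\varphi=(\psi-\psi_a)\circ\Theta$ lies in
$H^4\cap H^2_0$, with norm $O(\delta)$. Applying \eqref{hardy} twice gives
$\|\varphi/U^2\|_{\cA}\lesssim\delta$. Since $\Psi$ is cubic,
\[
\Psi(s+U(s)f)-\Psi(s)=U^2\Big(f+\frac12U'f^2-\frac13Uf^3\Big).
\]
By contraction in the algebra $\cA$, there is $f$ with
$\|f\|_{\cA}\lesssim\delta$ for which the right side equals $\varphi$. Thus
$\psi\circ\Theta=\Psi(s+Uf)$. The function $Uf$ is $O(\delta)$ in $H^3$ and
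vanishes on $\partial\Sigma$. We may therefore invert $y=s+Uf$ in the form
$s=y-q(x,y)$, where $\|q\|_{H^3}\lesssim\delta$ and $q=0$ on $\partial\Sigma$.
For this $q$ we have $\psi\circ\chi=\Psi(y)$, that is,
\[
\Psi(y-q)+\varphi(x,y-q)=\Psi(y).
\]

We must still show that $Uq\in H^4$. Differentiating the last identity, we find
that $B=\nabla q/(1-q_y)$ satisfies
\[
UB_1=\varphi_x\circ\Gamma_q,\qquad
UB_2=U(y-q)-U(y)+\varphi_s\circ\Gamma_q .
\]
Both right sides are $O(\delta)$ in $H^3$, so $\|B\|_{\cA}\lesssim\delta$. It
follows that $\nabla q=B/(1+B_2)$ is $O(\delta)$ in $\cA$. Hence $\phi=Uq$ lies
in $H^4\cap H^2_0$, with norm $O(\delta)$.

Next, $\sigma=\tau\circ\chi-\tau_h(y)$ is $O(\delta)$ in $H^2$. The stress
equation $\cF_2=0$ expresses $W(h^{-1}+a_1)U\sigma_x$ through terms that contain
no derivative of $\sigma$. As in the proof of Proposition \ref{prop-F}, their
sum is $O(\delta+\eps)$ in $H^2$. Thus $V=(\phi,\sigma)$ belongs to $\cX$, and
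\[
\cF(V)=0,\qquad \|V\|_{\cX}\lesssim\delta+\eps .
\]
If $\delta_0$ and $\eps_0$ are small, then $\|V\|_{\cX}\le r_1$, and $V$ is the
zero found above. Decreasing $\eps_0$ so that $C_0\eps_0\le\delta_0$ completes
the proof of Theorem \ref{main}. \qed

\medskip
In the setting of Corollary \ref{leray}, $M$ does not depend on $\mu$, and
$\eps=O(\mu^{1/2})$. So Theorem \ref{main} applies for small $\mu$. For large
$|X|$, the pair $(\bu_a,\tau_a)$ is exactly the Poiseuille flow of the outlet.
The uniform convergence follows from \eqref{mainest} and the Sobolev embedding.

\end{document}
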